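# A short proof that monodromy and singularity content determine each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tveiten's theorem says that the monodromy at zero of a maximally mutable Laurent polynomial in two variables determines, and is determined by, the singularity content of its Newton polygon. We give a short proof that treats all cones at once. The monodromy is the time-one map of an explicit flow, and the block belonging to a residual cone is the map $z\mapsto e^{2\pi i/h}z$ on the curve $z^h=x^a(1+x^w)$. We also find the matrix in closed form, and show that two conventions implicit in the original statement cannot be dropped.

## 1. The theorem

Let $P$ be a Fano polygon: a convex lattice polygon with primitive vertices and the origin in its interior. For each edge, choose lattice coordinates in which it runs from $(a,h)$ to $(a+kh+w,h)$, with $k\ge0$ and $0\le w<h$. Put $b=-a-w$. Both $a$ and $b$ are prime to $h$.

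If $w>0$, the edge has an *R-cone* $\sigma$, spanned by $(a,h)$ and $(a+w,h)$. Up to $GL_2(\mathbb Z)$, this cone is equivalent to the data of $h$, $w$ and the unordered pair $\{a,b\}$ modulo $h$. The *singularity content* of $P$ is $(n,\mathcal B)$, where $n=\sum k$ and $\mathcal B$ is the multiset of R-cones [AK].

Let $f$ have Newton polygon $P$, and write $f=\sum_{j\le h}f_j(x)y^j$ in the coordinates of an edge. Then $f$ is *maximally mutable* if it can be mutated $k$ times along each edge [T, §3]. This means that there is a polynomial $q$ of degree $k$, with $q(0)\ne0$, such that
$$q^j\mid f_j\quad\text{for all }j>0.\tag{1}$$
Thus $f_h=x^aq^hr$ with $\deg r=w$. Call $f$ *general* if every $r$ is squarefree. This holds generically (§4). It also holds for all $f$ with $T$-binomial edge coefficients, where $r=1+x^w$.

For small $t\neq0$, let $X_t$ be the smooth projective model of $\{tf=1\}$. As in [T, §2], the monodromy at zero of the Picard–Fuchs operator $L_f$ means the monodromy $T$ of $H_1(X_t,\mathbb Z)$ around $t=0$.

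**Theorem 1** ([T, Theorem 4.17]). *Let $f$ be a general maximally mutable Laurent polynomial with Newton polygon $P$.*

**(a)** *$X_t$ is a closed chain of annuli and surfaces $S_\sigma$, $\sigma\in\mathcal B$, each preserved by the monodromy. The surface $S_\sigma$ has two boundary circles and genus $w(h-1)/2$.*

*Call a symplectic basis adapted if it consists of a loop $\alpha$ running once around the chain, a boundary circle $\beta$ with $\alpha\cdot\beta=1$, and $w(h-1)$ cycles on each $S_\sigma$. In such a basis $T$ is a block matrix*
$$\begin{pmatrix}1&0&0\\ *&1&*\\ *&0&\bigoplus_\sigma M_\sigma\end{pmatrix}.$$

**(b)** *In a suitable adapted basis, this block matrix depends only on $(n,\mathcal B)$.*

**(c)** *The block matrix in any adapted basis determines $(n,\mathcal B)$.*

The statement in [T] leaves implicit two conventions that its proof uses. First, $f$ is general: the $w$ points on an edge in [T, §4.2] are distinct. Second, the matrix is given "in the bases we have described", with its division into blocks. Section 4 shows that the theorem is false if either convention is dropped.

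### Previous work and what is new

The only previous proof I know is Tveiten's. The theorem is quoted in [ACC+] and [CKPT, Theorem 3.14], and the genus formula is rederived under extra hypotheses in [GS].

Tveiten introduced the picture of $X_t$ as a chain. He finds its genus by counting multiple points, and computes the twisting with Hirzebruch–Jung continued fractions. He then builds three kinds of polygonal model for the pieces, according to genus and width. Finally, he selects a power of the model automorphism, cone by cone, using integrality and the degree formula of [AK].

The proof in §2 reads the monodromy directly from one local equation. It needs no preliminary genus count, continued fractions, classification of automorphisms or case distinctions, and it uses no result of [T]. Viewing mutation factors as blow-up centres is an idea from [GHK]. The flow is the classical one for normal crossing degenerations [C], and recovering rotation angles by a fixed point formula follows [AB].

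The other sections are complements and are not needed for Theorem 1:

- Section 3 gives $T$ explicitly for every $\mathcal B$. This includes Tveiten's Theorem 4.10.
- Section 4 gives the two counterexamples.
- Section 5 proves that $H_1(X_t,\mathbb C)$ is the solution space of the *minimal* operator of the period, for almost every $f$.

## 2. Proof of Theorem 1

Write $\mathrm e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

### Step 1. The local equation

Take a smooth fan refining the normal fan of $P$. Let $\nu_i$ be its primitive ray generators in cyclic order, and $D_i$ the toric divisors. Along $D_i$, the function $f$ has a pole of order $h_i=-\min_P\nu_i>0$. We use the notation of §1 for every ray. If the minimum is attained only at a vertex $(a,h)$, then $k=w=0$ and $q=1$.

In these coordinates $\nu_i=(0,-1)$, and its neighbours have the form $(\pm1,*)$. Evaluating them at the ends of the face gives
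$$\text{the pole orders }h_{i\pm1}\text{ at }x=0\text{ and }x=\infty\text{ are }\equiv-a\text{ and }-b\pmod{h_i}.\tag{2}$$
In particular, consecutive $h_i$ are coprime.

Blow up the $k$ roots of $q$ on $D_i$ one at a time, always on the strict transform, which we still call $D_i$. Doing this for all $i$ gives a smooth surface $Y$ with a cycle of rational curves $D=\sum D_i$.

Each blow-up divides the normal coordinate $1/y$ by a linear factor of $q$. So $x$ and $1/(qy)$ are coordinates along $D_i$ away from the nodes of $D$, and $qy$ has no pole along the exceptional curves over $D_i$. By (1), $f\in\mathbb C[x^{\pm1},y^{-1},qy]$. Hence $f$ has poles only along $D$, and
$$f=(qy)^h\bigl(x^ar(x)+\text{terms vanishing on }D_i\bigr).$$
At a node, $f$ is a vertex monomial times a unit. Since $r$ is squarefree, every point of $D_i$ therefore has holomorphic coordinates $(u,v)$ with $D_i=\{v=0\}$ and
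$$\frac1f=u^mv^{h_i},\qquad m=\begin{cases}h_{i\pm1}&\text{at the two nodes,}\\-1&\text{at the }w\text{ roots of }r,\\0&\text{elsewhere.}\end{cases}\tag{3}$$

### Step 2. The flow, and proof of (a)

Fix disjoint charts $|u|,|v|\le\varepsilon$ of this kind at the nodes and roots. Choose a $C^\infty$ tubular neighbourhood of each $D_i$ whose projection is $(u,v)\mapsto(u,0)$ in these charts.

For small $t\ne0$, the closure of $\{tf=1\}$ lies near $D$. It is smooth by (3), so it is $X_t$. It is a closed chain of *necks*, lying in the charts at the nodes, and *beads*, lying over the annuli $D_i\smallsetminus(\text{two discs})$. We define a flow $X_t\to X_{\mathrm e(\theta)t}$ on each link. Its time-one map $\phi$ is the monodromy.

*Beads.* Consider a fibre of the tubular neighbourhood, not over a node or root. On it, $1/f$ is the $h$-th power of a smooth complex coordinate, unique up to a root of unity. Multiply that coordinate by $\mathrm e(\theta/h)$. In the fixed charts this is $(u,v)\mapsto(u,\mathrm e(\theta/h)v)$, so the flow extends over the roots.

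The bead is thus an $h$-fold cyclic cover of its annulus, and $\phi$ generates the deck group. Solving (3) for $v$ shows that a loop around $u=0$ acts as $\phi^{-m}$. By (2), the local monodromies are $\phi^a$ and $\phi^b$ at the two ends, and $\phi$ at each root. These data determine a cyclic cover of the sphere. So, with $\zeta=\mathrm e(1/h)$, the bead is equivariantly homeomorphic, preserving orientation, to the smooth projective curve
$$C_\sigma:\ z^h=x^a(1+x^w),\qquad\phi(x,z)=(x,\zeta z),\tag{4}$$
with discs removed around the two points over $x=0,\infty$. By Riemann–Hurwitz its genus is $w(h-1)/2$. If $w=0$, the bead is an annulus and $\phi$ is a rotation. If $w>0$, the bead is $S_\sigma$, and the pair $(S_\sigma,\phi)$ depends only on $\sigma$.

*Necks.* A neck has equation $u^{h'}v^h=t$, with $h=h_i$ and $h'=h_{i+1}$ coprime. It is an annulus, parametrised by $(u,v)=(u_0\xi^h,v_0\xi^{-h'})$. Join the flows on the two adjacent beads by
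$$(u,v)\mapsto\bigl(\mathrm e(\rho\theta/h')\,u,\ \mathrm e((1-\rho)\theta/h)\,v\bigr),$$
where $\rho=\rho(|\xi|)$ falls from $1$ to $0$ as $|\xi|$ increases across the neck. At time one this is $\xi\mapsto\text{const}\cdot\mathrm e(\rho/hh')\,\xi$. So $\phi$ twists the neck by $-1/hh'$ of a turn.

This proves (a). The total twist is $-d$, where
$$d=\sum_i\frac1{h_ih_{i+1}}.$$

### Step 3. Proof of (b)

On each boundary circle of a link, $\phi$ is a rotation of finite order. For a point $p$ on such a circle, let $\kappa_p$ be a rational 1-chain on the circle with boundary $\phi p-p$ and total angle zero. It is an arc minus a rational multiple of the circle. For an arc $c$ from $p$ to $p'$, define the rational cycle
$$\operatorname{var}(c)=\phi c-c+\kappa_p-\kappa_{p'}.$$
The chains $\kappa$ cancel when arcs are joined, so $T\alpha-\alpha$ is the sum of these cycles over the links. An annular bead contributes $0$, and a neck contributes $-\beta/hh'$. Hence
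$$T\alpha=\alpha-d\beta+\sum_{\sigma\in\mathcal B}\operatorname{var}(\alpha\cap S_\sigma).\tag{5}$$

On each model $S_\sigma$, fix once and for all an arc joining the two boundary circles, and a symplectic basis of cycles in its complement. Join these arcs through the annuli to form $\alpha$. If $\alpha$ traverses an arc backwards, negate the cycles chosen on that bead. The arc and the boundary class are then negated too, so no matrix entry changes. In this adapted basis, (4) and (5) show that the matrix depends only on $\mathcal B$ and $d$.

It remains to express $d$ in terms of $(n,\mathcal B)$. The answer is the degree formula of [AK], which we can derive directly. The polar divisor $\Delta=\sum h_iD_i$ is linearly equivalent to the zero divisor of $f$, so
$$h_{i-1}+h_{i+1}+h_iD_i^2=\Delta\cdot D_i=w_i.$$
A smooth complete toric surface has $\sum(3+D_i^2)=12$ [F, §2.5], so on $Y$ this sum is $12-n$. The Dedekind sum $s(p,h)$ is odd and $h$-periodic in $p$, and for coprime $h,h'$ it satisfies [RG]
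$$12s(h,h')+12s(h',h)=\frac h{h'}+\frac{h'}h+\frac1{hh'}-3.$$
Sum this identity over the nodes and use (2). The rays with $w=0$ drop out, leaving
$$d=12-n-\sum_{\sigma\in\mathcal B}\Bigl(\frac wh+12s(a,h)+12s(b,h)\Bigr).\tag{6}$$
This proves (b).

### Step 4. Proof of (c)

If $N$ is divisible by all the $h_i$, then $\phi^N$ is the identity on the beads, and $T^N\alpha=\alpha-Nd\beta$. So the matrix determines $d$. By (6), it suffices to recover $\sigma$ from $M_\sigma$, which is the matrix of $\phi$ on $H_1(C_\sigma,\mathbb Z)$ in a symplectic basis.

For $0<j<h$, the fixed points of $\phi^j$ are the $w+2$ ramification points. The Lefschetz formula gives $\operatorname{tr}M_\sigma^j=-w$. Thus $w=-\operatorname{tr}M_\sigma$, and $h$ is the order of $M_\sigma$.

The derivative of $\phi$ is $\zeta$ at the $w$ roots. At the points over $0$ and $\infty$ it is given by the $h$-th roots of unity $\lambda,\mu$ with $\lambda^a=\mu^b=\zeta$. The holomorphic Lefschetz formula [AB] reads
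$$1-\operatorname{tr}\bigl((\phi^j)^*\mid H^{0,1}\bigr)=\frac w{1-\zeta^j}+\frac1{1-\lambda^j}+\frac1{1-\mu^j}\qquad(0<j<h).$$
The matrix $M_\sigma$ determines the left side. Indeed, the dimensions of the $(1,0)$ and $(0,1)$ parts of an eigenspace are the signature of the Hermitian form $\sqrt{-1}\int\eta\wedge\bar\eta$ on it.

Suppose a second cone, with data $a',b',\lambda',\mu'$, has the same block. Put $(z_1,\dots,z_4)=(\lambda,\mu,1/\lambda',1/\mu')$. Since $\frac1{1-z}+\frac1{1-1/z}=1$, we get $\sum_l1/(1-z_l^j)=2$. Clearing denominators gives
$$2+E_3=E_1+2E_4,$$
where $E_1,\dots,E_4$ are the elementary symmetric functions of $z_1^j,\dots,z_4^j$. This identity also holds for $j=0$.

Both sides are sums of six characters of $j\in\mathbb Z/h$, so the same characters occur on both. The trivial character occurs on the left and no $z_l$ is $1$, so $E_4=1$. The identity becomes $\sum z_l^{-j}=\sum z_l^j$. Hence $1/\lambda$ is one of the $z_l$.

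Now $a+b=-w\not\equiv0\pmod h$, which gives $1/\lambda\ne\mu$. It also forces $h>2$, so $1/\lambda\neq\lambda$. Therefore $\lambda\in\{\lambda',\mu'\}$, that is, $a\equiv a'$ or $b'$. Since $a+b=a'+b'$, the two cones are equivalent. ∎

## 3. The matrix in closed form

Take $a>0$, and move the $w$ roots in (4) to the positive real axis. Cutting along this axis divides $S_\sigma$ into $h$ rectangles, permuted by $\phi$.

Fix one rectangle. The roots divide its side $\arg x=0$ into outward arcs $\ell_0,\dots,\ell_w$. Let $\alpha$ follow this side, exchanging $a$ and $b$ beforehand if necessary. The side $\arg x=2\pi$ is $\sum\phi^{a+j}\ell_j$. Each of the other two sides is $1/h$ of a boundary circle.

Put $\delta_j=\operatorname{var}(\ell_j)$, with $\kappa_p=0$ at fixed points, and write $[p]=1+T+\dots+T^{p-1}$. Formula (5), the identity $\phi^h=1$ and the boundary of the rectangle give, respectively,
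$$T\alpha=\alpha-d\beta+\sum_{\sigma\in\mathcal B}\sum_{j=0}^w\delta_j,\qquad[h]\,\delta_j=0,\qquad\sum_{j=0}^w[a+j]\,\delta_j=0.\tag{7}$$

The translates of the $\delta_j$ generate the cycles in the 1-skeleton of $C_\sigma$. Since $[a]$ is a unit in $\mathbb Z[T]/[h]$, the last relation eliminates $\delta_0$. If $bb^*\equiv1\pmod h$, then $\phi$ rotates the outer circle by $-b^*/h$ of a turn. So
$$\delta_1,\ \dots,\ \delta_{w-1},\ \delta_w+\tfrac{b^*}h\beta$$
are integral classes. Their images under $1,T,\dots,T^{h-2}$, together with $\beta$, form a basis of $H_1(S_\sigma,\mathbb Z)$. Thus (6) and (7) give $T$ completely.

**Example** ([T, Theorem 4.10]). Suppose every R-cone is $\frac13(1,1)$, so that $h=3$ and $w=a=1$. Then $d=12-n-\frac53|\mathcal B|$. On each bead put $\gamma_1=\delta_1+\beta/3$ and $\gamma_2=T\gamma_1$. By (7), $\delta_0+\delta_1=-T\delta_1=\beta/3-\gamma_2$. Hence
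$$T\gamma_1=\gamma_2,\qquad T\gamma_2=\beta-\gamma_1-\gamma_2,\qquad T\alpha=\alpha+(n+2|\mathcal B|-12)\beta-\sum_\sigma\gamma_2.$$

## 4. Both conventions are necessary

### The polynomial must be general

Every $f_c=y^3(x+c+x^{-1})+y^{-1}$ is maximally mutable, and all have the same Newton polygon. The equation $tf_c=1$ is quadratic in $x$. Taking its discriminant shows that $X_t$ is birational to
$$Z^2=\bigl(y/t-1-(c+2)y^4\bigr)\bigl(y/t-1-(c-2)y^4\bigr).$$
The genus is $3$ for $c=0$. It is $2$ for $c=2$, where $r=(1+x)^2$. So without generality, $P$ does not even determine the size of $T$.

Generality does hold generically. The surface $Y$ and the equalities $\Delta\cdot D_i=w_i$ do not require it. If $\mathcal B\ne\emptyset$, they show that $\Delta$ is nef and big. As $K_Y=-D$, Kawamata–Viehweg vanishing gives $H^1(Y,\Delta-D)=0$. So every section of $\Delta|_D$ extends to $Y$. Hence the inner coefficients of each $r$ can be varied freely while preserving (1).

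### The blocks must be given

Consider the Fano polygons
$$P=\operatorname{conv}\{(3,5),(1,5),(-1,-3)\},$$
$$P'=\operatorname{conv}\{(5,-1),(0,1),(-5,2),(-1,0),(2,-1)\}.$$
The first has one R-cone, with $(h,w,a)=(5,2,1)$. The second has two, with $(h,w,a)=(5,1,2)$ and $(5,1,1)$. In each polygon the other edges have height one and total length $6$. The singularity contents are
$$\bigl(6,\{\tfrac1{10}(1,3)\}\bigr)\qquad\text{and}\qquad\bigl(6,\{\tfrac15(1,1),\tfrac15(1,2)\}\bigr).$$
Since $s(1,5)=1/5$ and $s(2,5)=s(3,5)=0$, formula (6) gives $d=16/5$ for both.

Model the bead $(5,2,1)$ by $z^5=x(x-\frac12)(x-2)$. The preimage of $|x|=1$ is a single invariant circle, which cuts it into the beads $(5,1,1)$ and $(5,1,2)$. The matrix built in Step 3 depends only on the list of beads and on $d$. Therefore **the two monodromies are conjugate in $Sp_{10}(\mathbb Z)$, although the singularity contents differ.**

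## 5. The minimal operator

Put $\Omega=dx\wedge dy/xy$. The classical period is
$$\pi_f(t)=\frac1{(2\pi\sqrt{-1})^2}\int_{|x|=|y|=1}\frac{\Omega}{1-tf}.$$
Let $L_f$ be the operator of least order with polynomial coefficients that annihilates it.

Let $f$ be general, and put $G=H^0(Y,\Delta-D)$. This is the space of Laurent polynomials that are supported in the interior of $P$ and satisfy (1). Replacing $f$ by $f+g$, with $g\in G$, changes neither $q$ nor $r$.

**Proposition 2.** *For all $g\in G$ outside a set of measure zero, integration identifies $H_1(X_t,\mathbb C)$, with its monodromy, with the solution space of $L_{f+g}$. In particular this operator has order $2+\sum_\sigma w(h-1)$.*

We use Deligne's theorem [D, §4.2]: for a smooth projective family over a smooth algebraic curve, the monodromy representation is semisimple, and its isotypic components respect the Hodge decomposition.

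*Proof.* Put $\tau=1/t$. Since $Y$ is rational and $\operatorname{div}\Omega=-D$, adjunction shows that the holomorphic forms on $X_t$ are exactly $\omega_g=g\Omega/df$, for $g\in G$. Taking residues in $v$ in a chart at a node shows that $\pi_f$ is a nonzero constant times $\tau\int_\beta\omega_1$.

It suffices to show that $V=H_1(X_t,\mathbb C)$ is irreducible under the global monodromy. For then $\gamma\mapsto\tau\int_\gamma\omega_1$ is injective, and its image is spanned by the analytic continuations of $\pi_f$.

The image of $T^N-1$ is $\mathbb C\beta$. So exactly one irreducible summand $W$ of $V$ has $T^N\ne1$. It is generated by $\beta$, and hence is defined over $\mathbb Q$. The other summands add up to $W^\perp$.

No $M_\sigma$ has eigenvalue $1$, because $C_\sigma/\phi$ is a sphere. So the generalised 1-eigenspace of $T$ is a single Jordan block of size two, and it lies in $W$. Hence $[N]W^\perp=0$.

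*The periods of $\omega_1$ on $W^\perp$ vanish.* Let $\eta$ be the holomorphic form with the same periods as $\omega_1$ on $W^\perp$, and zero periods on $W$. It is an orthogonal projection of $\omega_1$ and depends holomorphically on $\tau$. Thus $\eta\wedge df$ is a holomorphic 2-form on a Zariski open subset of $Y$. It is square integrable on each set $|f|\le R$, because $\Omega$ is, by (3).

As $t\to0$, the form $\tau\omega_1=\Omega/d\log f$ tends on each bead to $\pm dx/(hx)$. Cycles on the beads span $\beta^\perp\supset W^\perp$. So the periods of $\tau\eta$ are bounded holomorphic functions of $t^{1/N}$. They vanish at $t=0$, since $[N]W^\perp=0$.

Riemann's bilinear relation now gives $\|\eta\|^2=O(|\tau|^{-2-2/N})$. Hence $\eta\wedge df$ is square integrable on all of $Y$, and so extends holomorphically. As $Y$ is rational, $\eta=0$.

*For almost every $g$, this forces $W^\perp=0$.* Fix a nonzero rational class $\gamma$ with $[N]\gamma=0$. Transport it to the curves $f+g=\tau$, for $g$ in a ball about $0$ and $|\tau|$ large. Suppose that its $\omega_1$-period vanishes for all these $(g,\tau)$.

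Write this period as the integral of $\Omega/(f+g-\tau)$ over a tube, and differentiate in the direction $g$. This gives $\frac d{d\tau}\int_\gamma\omega_g=0$. A constant period is unchanged by $T$, so $[N]\gamma=0$ gives $\int_\gamma\omega_g=0$ for every $g$. But a nonzero real class cannot be annihilated by all holomorphic forms.

So each of the countably many classes $\gamma$ can lie in $W^\perp$ only for $g$ in a proper analytic subset of the ball. Outside these subsets, $W^\perp=0$. ∎
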